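# Structure-preserving low-rank perturbations of real and complex matrix polynomials of any degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Terán, Mehl and Mehrmann determined the generic change of the partial multiplicities of a regular complex structured pencil under structure-preserving perturbations of rank r. They left open the real case, with its sign characteristic, and the case of higher degree. We determine the generic partial multiplicities in every degree, over ℝ and ℂ, for all their structures. We also describe the signs of the surviving blocks. These results come from a finer theorem on P + X<sup>⋆</sup>EX, in which the perturbation E is arbitrary and only the constant matrix X is generic. Two new phenomena appear. Quadratic T-odd and T-anti-palindromic polynomials obey a different rule under rank-one perturbations. Over ℝ, the Zariski-generic behaviour can fail on a nonempty Euclidean-open set.

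## 1. Introduction

Let an eigenvalue μ have partial multiplicities $n_1\ge\dots\ge n_g$. A generic perturbation of rank $r$ removes the $r$ largest. This is due to Hörmander and Melin [12] for matrices and to De Terán and Dopico [6] for pencils. For unstructured polynomials, [5] treats perturbations $E$ constrained by the ranks of $E(\mu)$ and $E-E(\mu)$, extending [7].

For structured matrices, perturbations of arbitrary rank are treated in [4] and, in the symplectic case, in [14]. For structured pencils, Batzke treated rank one and certain perturbations of rank two [1, 2], including the sign characteristic of Hermitian pencils [3]. Rank-completing perturbations $UD(\lambda)U^*$ of singular Hermitian pencils, with $U$ generic, are studied in [11].

The best result I know for regular structured pencils is that of De Terán, Mehl and Mehrmann [8]. It covers all ranks, for **complex pencils** that are (skew-)Hermitian, (skew-)symmetric, alternating or (anti-)palindromic. Its proof uses canonical forms and decompositions into rank-one pencils. These decompositions need not exist over ℝ, and the canonical forms are not available in higher degree. The paper ends with two open problems: real pencils together with the sign characteristic, and polynomials of arbitrary degree.

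The new results are as follows.

- **Theorem 1** gives the generic partial multiplicities for every degree, over both fields. For complex pencils it recovers the lists of [8].
- **Theorem 2** treats every fixed perturbation in generic position, even one that shares eigenvalues with the unperturbed polynomial. It goes beyond [8] already for complex pencils.
- **Theorem 3** describes the signs of the surviving blocks, for every rank and degree.

The method is to regard $P+X^\star EX$ as a compression of $P\oplus E$.

## 2. Definitions and results

### Indices and structures

Fix $d\ge1$ and $\mathbb F\in\{\mathbb R,\mathbb C\}$. We consider $n\times n$ polynomials $A=\sum_{j=0}^d\lambda^jA_j$ over $\mathbb F$, with $A_d=0$ allowed. The rank of $A$ is its rank over $\mathbb C(\lambda)$, and $A$ is *regular* if this rank is $n$.

The *local form* of $A$ at $\mu\in\mathbb C$ is $A(\mu+t)$. At $\infty$ it is $t^dA(1/t)$. Over $\mathcal O=\mathbb C[[t]]$, the local form has a Smith form $\operatorname{diag}(t^{a_1},\dots,t^{a_n})$, where $0\le a_1\le\dots\le a_n\le\infty$ and $t^\infty=0$. We call the $a_i$ the *indices* at μ. The finite positive indices are the partial multiplicities.

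Let $\star\in\{T,*\}$ act on the coefficients only, with $\star=T$ if $\mathbb F=\mathbb R$. Let $\varepsilon=\pm1$. The structures are
$$A^\star(\lambda)=\varepsilon A(\lambda),\qquad A^\star(\lambda)=\varepsilon A(-\lambda),\qquad A^\star(\lambda)=\varepsilon\lambda^dA(1/\lambda).$$

The Cayley transform $A\mapsto(1-\lambda)^dA\big(\frac{1+\lambda}{1-\lambda}\big)$ takes the third kind bijectively to the second. For $\star=*$, the substitution $\lambda\mapsto i\lambda$ and multiplication by $i$ then reduce everything to the Hermitian case. These maps are linear and commute with constant congruences. They preserve the rank, and the indices at corresponding points [13].

It therefore suffices to consider four types: **Hermitian, symmetric, skew-symmetric and alternating**. From now on, alternating means $A(\lambda)^T=\varepsilon A(-\lambda)$. Such a polynomial is T-even if $\varepsilon=1$ and T-odd if $\varepsilon=-1$.

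For the alternating type, the points $0$ and $\infty$ are called *special*. They correspond to $1$ and $-1$ for T-(anti-)palindromic polynomials. At a special point μ the local form satisfies $A(t)^T=\varepsilon_\mu A(-t)$, where
$$\varepsilon_0=\varepsilon,\qquad \varepsilon_\infty=(-1)^d\varepsilon.$$
The other types have no special points.

In a vector space, *generic* means outside a proper algebraic subset. In the Hermitian case, algebraic sets are taken in real coordinates.

### Perturbations of bounded rank

Fix a type and a regular polynomial $P$ of that type. Let $\mathcal S_r$ be the algebraic set of polynomials of the same type with rank at most $r$. Assume $1\le r<n$, with $r$ even in the skew-symmetric case. (For $r\ge n$, $P+\mathcal S_r$ is the whole space and $P$ plays no role.) An eigenvalue of a perturbed polynomial is *new* if it is not an eigenvalue of $P$.

**Theorem 1.** There is a Zariski-open, Zariski-dense set $\mathcal G\subseteq\mathcal S_r$ such that, for $E\in\mathcal G$, the polynomial $P+E$ is regular and the following hold.

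**(a)** Exclude the case "T-odd, $d=2$, $r=1$". Let μ be an eigenvalue of $P$ with partial multiplicities $n_1\ge\dots\ge n_g$. Put $\nu=(n_{r+1},\dots,n_g)$, which is empty if $g\le r$. The partial multiplicities of $P+E$ at μ are as follows.

- If μ is not special, they are ν.
- If μ is special and $g>r$, they are obtained from ν by two corrections. Raise the first entry by 1 if $\varepsilon_\mu(-1)^{n_{r+1}}=-1$ and the value $n_{r+1}$ occurs an odd number of times in ν. Append an entry 1 if $\varepsilon_\mu=-1$ and $r$ is odd.
- If μ is special and $g\le r$, the list is $(1)$ when $\varepsilon_\mu=-1$ and $n$ is odd, and is empty otherwise.

**(a′)** In the excluded case, $E=c\lambda xx^T$ with $c\in\mathbb F$ and $x\in\mathbb F^n$ nonzero. At an eigenvalue μ of $P$, the first $n-1$ indices of $P+E$ are the $n-1$ smallest indices of $P\oplus E$. The last index is determined by the following rule: the algebraic multiplicity of μ drops by the order of the pole of $\lambda(P^{-1}+P^{-T})$ at μ. This order is taken to be zero if there is no pole.

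**(b)** All new eigenvalues are simple, except in the skew-symmetric case, where each has partial multiplicities $(1,1)$.

Moreover, $\mathcal G$ is dense in the Euclidean topology of $\mathcal S_r$, except possibly for real alternating polynomials with $d\ge2$.

Section 8 shows that both exceptions occur. The third item of (a) also corrects a boundary case in the arXiv version of [8], which states that μ always disappears when $r\ge g$. This cannot happen if $\varepsilon_\mu=-1$ and $n$ is odd, because a skew-symmetric matrix of odd order is singular.

### A fixed perturbation in generic position

For $D\in\mathcal O^{N\times N}$ and $j\ge0$, put
$$R_j(D)=\{x(0):x\in\mathcal O^N,\ Dx\equiv0 \bmod t^j\},\qquad L_j(D)=R_j(D^T).$$
Such an $x$ is a *lift* of $x(0)$. Using lifts, define
$$B_j:L_j\times R_j\to\mathbb C,\qquad B_j(y(0),x(0))=(t^{-j}y^TDx)(0).$$
This is well defined, since it equals both $y(0)^T(t^{-j}Dx)(0)$ and $(t^{-j}y^TD)(0)\,x(0)$. These are the classical forms behind the sign characteristic; compare [10].

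By the Smith form, the codimension of $L_j$ and of $R_j$ is the number of indices less than $j$. The rank of $B_j$ is the number of indices equal to $j$. The construction respects direct sums.

If $D^T=\pm D$, then $L_j=R_j$ and $B_j$ has the same symmetry. If $D(t)^T=\eta D(-t)$, using $y(-t)$ as a left lift gives
$$L_j=R_j,\qquad B_j(x,y)=\eta(-1)^jB_j(y,x). \tag{1}$$

Let $D$ have indices $c_1\le\dots\le c_N$, and let $n\le N$ satisfy $c_n<\infty$. Throughout, we write
$$m=c_n,\qquad p=\#\{i:c_i<m\},\qquad k=n-p.$$
Thus $1\le k\le\operatorname{rank}B_m$. Call $(D,n)$ *obstructed* if $L_m=R_m$, the form $B_m$ is skew-symmetric, and $k$ is odd.

Now let $E$ be any polynomial of the same type as $P$, and let $D$ be the local form of $P\oplus E$ at μ. Then $c_1\le\dots\le c_{2n}$ is the merged list of the indices of $P$ and $E$. Call μ *obstructed* if $\star=T$ and $(D,n)$ is obstructed.

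**Theorem 2.** For generic $X\in\mathbb F^{n\times n}$, the polynomial $Q=P+X^\star EX$ is regular and has the following properties.

**(a)** At an eigenvalue μ of $P$, its indices $q_1\le\dots\le q_n$ satisfy $q_i=c_i$ for $i<n$. Also $q_n=c_n$ if μ is unobstructed, and $q_n>c_n$ if μ is obstructed.

**(b)** Obstruction occurs only for the alternating type. A special point is obstructed exactly when $\varepsilon_\mu(-1)^m=-1$ and $k$ is odd. If $d=1$, only special points can be obstructed, and at an obstructed point $q_n=c_n+1$.

**(c)** If $\star=*$ or $\operatorname{rank}E\le1$, all new eigenvalues are simple. For $\star=T$, put
$$\rho=\operatorname{rank}(P+P^T)+\operatorname{rank}(E+E^T).$$
Every new eigenvalue has partial multiplicities $(1)$ if $\rho\ge2$, $(2)$ if $\rho=1$, and $(1,1)$ if $\rho=0$.

For example, Hermitian $P$ and $E$ with indices $(0,3,5,7)$ and $(0,2,\infty,\infty)$ give indices $(0,0,2,3)$.

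For pencils, Theorem 2 determines all partial multiplicities for every $E$. For $d\ge2$ it leaves the value of $q_n$ open at obstructed points. Lemma 7 gives conditions under which $q_n=c_n+1$, and Example 1 shows that $q_n$ can be larger.

### Signs

Let $D$ be the local form of a Hermitian polynomial at $\mu\in\mathbb R\cup\{\infty\}$. Its *signs at level $j$* are the signs of the nonzero squares of the Hermitian form $B_j(\bar x,x)$ on $R_j$. They are invariant under congruence over $\mathcal O$ and depend only on $D$ modulo $t^{j+1}$.

By Rellich's analytic diagonalization, they are the signs of the leading coefficients of those eigenvalue functions of $D(t)$ that have order $j$. For $j\ge1$ they therefore form the usual sign characteristic [10, 16]. Conventions at ∞ differ by a common factor on each level, which does not affect the next statement.

**Theorem 3.** Let $P,E$ be Hermitian and let $\mu\in\mathbb R\cup\{\infty\}$. Suppose that $Q=P+X^*EX$ satisfies $q_i=c_i$ for $i\le p$, as it does for generic $X$.

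**(a)** At each level $j<m$, the signs of $Q$ are those of $P$ together with those of $E$.

**(b)** At level $m$, the signs of $Q$ form a submultiset of those of $P\oplus E$.

**(c)** Every submultiset with $k$ elements occurs in (b) for a nonempty Euclidean-open set of $X$. If $P,E$ are real symmetric, the same holds with $X$ real.

Parts (a) and (b) also apply to real alternating polynomials with generic real $X$, through the Hermitian polynomial $A(i\lambda)$ or $iA(i\lambda)$. Indeed, Theorem 2(a) supplies the hypothesis because $p<n$. No claim is made about the signs of new eigenvalues, or of a block enlarged by an obstruction.

For Hermitian and real symmetric polynomials, Theorem 3 applies with $X=I$ to every $E$ in the set $\mathcal G$ constructed below. If $g>r$, blocks of size less than $n_{r+1}$ keep their signs. The surviving blocks of size $n_{r+1}$ inherit a selection of the old signs of that size, and every selection occurs.

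### Standard facts

- **(F1)** The sum of the first $j$ indices is the least order of a $j\times j$ minor. In a family depending polynomially on a point of a vector space, these sums therefore all take their minimum values generically.
- **(F2)** The indices less than $j$ depend only on the matrix modulo $t^j$.
- **(F3)** The $i$-th index of $Y^TDZ$ is at least the $i$-th index of $D$. This is interlacing of invariant factors [17].
- **(F4)** A nonzero complex polynomial in $X$ does not vanish on all real $X$. A nonzero polynomial in $(Y,X)$ does not vanish on all pairs $(\bar X,X)$.

By (F4), it suffices to prove Theorem 2 for complex $X$ when $\star=T$, as in [15]. When $\star=*$, it suffices to treat $P+Y^TEX$ with $Y$ and $X$ independent.

## 3. Generic compressions

### Two lemmas on bilinear forms

**Lemma 4.** A complex bilinear form $B$ of rank $h$ has nondegenerate subspaces of every even dimension at most $h$. If $B$ is not skew-symmetric, it has them in every dimension at most $h$.

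*Proof.* If $U$ is nondegenerate, the space is $U\oplus\{x:B(U,x)=0\}$. The Gram matrix is block triangular, and $B$ has rank $h-\dim U$ on the second summand. A form that is not skew-symmetric has a nondegenerate line. By induction, it therefore suffices to find a nondegenerate plane when $h\ge2$.

If there were none, then $B(x,y)B(y,x)=B(x,x)B(y,y)$ identically. For $h\ge2$, the polynomial $B(x,y)$ is irreducible and involves both $x$ and $y$. It cannot divide the nonzero product on the right. ∎

**Lemma 5.** Let $L,R\subseteq\mathbb C^N$ have codimension $p$, and let $B:L\times R\to\mathbb C$ have rank $h\ge k\ge1$. Exclude the case where $L=R$, $B$ is skew-symmetric and $k$ is odd. Then there is a subspace $\mathcal Z$ of dimension $p+k$ such that $\mathcal Z\cap L$ and $\mathcal Z\cap R$ have dimension $k$ and are perfectly paired by $B$.

*Proof.* Put $K=L\cap R$, $e=\dim L-\dim K$ and $c=\max(k-e,0)$. Choose a generic $c$-dimensional subspace $U\subseteq K$. The restrictions of $B$ to $K\times R$ and to $L\times K$ have rank at least $\max(h-e,0)\ge c$. Hence $U$ meets both radicals of $B$ trivially.

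Let γ be the rank of $B$ on $U\times U$. We claim that $2c-\gamma\le k$. This is clear if $c=0$. If $c>0$, then $B$ has rank at least $h-2e\ge c-e$ on $K\times K$. By Lemma 4, γ is the minimum of that rank and $c$, except that it may be $c-1$ when the restriction is skew-symmetric and $c$ is odd. Thus $\gamma\ge c-e$ outside the excluded case. Since $c+e=k$, the claim follows.

Work modulo the radicals. Split off a perfectly paired part of dimension γ from the two copies of $U$. For each of the remaining $c-\gamma$ basis vectors on either side, adjoin a dual vector on the other side. This gives perfectly paired spaces of dimension $2c-\gamma$, which extend to perfectly paired spaces of dimension $k\le h$.

Consequently there are perfectly paired $k$-dimensional spaces $L',R'$ with $U\subseteq L'\subseteq L$ and $U\subseteq R'\subseteq R$. Perfect pairing is an open condition, and $k-c\le e$. So we may also arrange that $L'\cap K=R'\cap K=U$.

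The space $L'+R'$ now meets $L$ in $L'$ and $R$ in $R'$. If a space $\mathcal Z$ with this property has dimension less than $p+k$, then $\mathcal Z+L$ and $\mathcal Z+R$ are proper subspaces. Adjoining a vector outside both preserves the property. Repeat until the dimension is $p+k$. ∎

### A block computation

Let $D,n,m,p,k$ be as in Section 2. Choose constant bases on the left and on the right in which $L_m$ and $R_m$ are spanned by the last $N-p$ coordinate vectors. We claim that
$$D=\begin{pmatrix}I&\tilde H\\0&I\end{pmatrix}^{T}\begin{pmatrix}A&0\\0&t^mC\end{pmatrix}\begin{pmatrix}I&H\\0&I\end{pmatrix},\qquad H(0)=\tilde H(0)=0, \tag{2}$$
where $A$ is $p\times p$ with indices $c_1,\dots,c_p$, and $C(0)$ is the matrix of $B_m$.

To see this, lift the bases of $R_m$ and $L_m$, and normalize the lifts so that their lower blocks are $I$. The corresponding column and row operations are the identity modulo $t$. They make every block of $D$ divisible by $t^m$, except the leading block $A$. By (F2), $A$ has indices $c_1,\dots,c_p$. Hence $t^mA^{-1}=O(t)$, and eliminating the off-diagonal blocks gives (2). In terms of the blocks of $D$, we have $H=A^{-1}D_{12}$ and $\tilde H^T=D_{21}A^{-1}$.

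Let $Y,Z\in\mathbb C^{N\times n}$ have rank $n$ and be *transversal*, meaning
$$\operatorname{im}Y+L_m=\operatorname{im}Z+R_m=\mathbb C^N.$$
After constant column operations,
$$Z=\begin{pmatrix}I&0\\a&b\end{pmatrix},\qquad Y=\begin{pmatrix}I&0\\\tilde a&\tilde b\end{pmatrix}.$$
The $k$ columns of $b$ represent a basis of $\operatorname{im}Z\cap R_m$, and similarly for $\tilde b$.

Column operations over $\mathcal O$ turn $\begin{pmatrix}I&H\\0&I\end{pmatrix}Z$ into $\begin{pmatrix}I&0\\\alpha&\beta\end{pmatrix}$, where
$$\alpha=a(I+Ha)^{-1},\qquad \beta=b-\alpha Hb.$$
Define $\tilde\alpha,\tilde\beta$ in the same way. Taking a Schur complement shows that $Y^TDZ$ is equivalent over $\mathcal O$ to $\hat A\oplus t^mS$, where
$$\hat A=A+t^m\tilde\alpha^TC\alpha,\qquad S=\tilde\beta^TC\beta-\tilde\beta^TC\alpha\,(t^m\hat A^{-1})\,\tilde\alpha^TC\beta. \tag{3}$$
Here $\hat A=A(I+O(t))$. So $\hat A$ has indices $c_1,\dots,c_p$, and
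$$S(0)=\tilde b^TC(0)b. \tag{4}$$

**Proposition 6.** For generic $(Y,Z)$, the matrix $Y^TDZ$ has indices $c_1,\dots,c_n$. The same holds for $Z^TDZ$ with generic $Z$ if $(D,n)$ is unobstructed. If $(D,n)$ is obstructed, the generic indices of $Z^TDZ$ are $c_1,\dots,c_{n-1}$ and one index greater than $c_n$.

*Proof.* By (F1) and (F3), the first two assertions only require one transversal example with $S(0)$ invertible. For independent $Y,Z$, such an example exists because $\operatorname{rank}C(0)\ge k$. For $Y=Z$, Lemma 5 provides it.

Suppose that $(D,n)$ is obstructed. A generic $Z$ is transversal, and $S(0)$ represents a skew-symmetric form in odd dimension. So the last index exceeds $m$.

If $n>1$, then $(D,n-1)$ is unobstructed. Indeed, if $k>1$, the new value of $k$ is even. If $k=1$, the new value is the full rank of $B_{c_{n-1}}$, which is even whenever that form is skew-symmetric. Thus the leading submatrix of $Z^TDZ$ of order $n-1$ generically has indices $c_1,\dots,c_{n-1}$. Applying (F3) twice shows that these are the first $n-1$ indices of $Z^TDZ$. ∎

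**Lemma 7.** Suppose that $D(t)^T=\eta D(-t)$ with $\eta=\pm1$, and that $(D,n)$ is obstructed. The generic last index of $Z^TDZ$ is $m+1$ if any one of the following holds:

1. $m=0$ and $D'(0)\ne0$;
2. $m-1$ is an index of $D$;
3. some $x\in R_m$ has no lift of the form $x+O(t^2)$.

*Proof.* Use the same basis on both sides in (2), and take $Y=Z$. Then $\tilde H(t)=H(-t)$, $\tilde\alpha(t)=\alpha(-t)$ and $\tilde\beta(t)=\beta(-t)$. Write
$$C=C_0+tC_1+O(t^2),\qquad H=tH_1+O(t^2),\qquad t^mA^{-1}=t\Gamma+O(t^2).$$
By (1), $\eta(-1)^m=-1$. Hence $C_0$ is skew-symmetric, while $C_1$ and Γ are symmetric.

Condition 1 gives $C_1\ne0$, and condition 2 gives $\Gamma\ne0$. Condition 3 gives $H_1\neq0$, because the columns of $\binom{-H}{I}$ are lifts. In each case the quadratic form
$$\Psi(x,w)=x^TC_1x+2w^TH_1x+w^T\Gamma w$$
is nonzero. Choose $(x,w)$ with $\Psi(x,w)\ne0$ and $C_0x\ne0$.

The rank $h$ of $C_0$ is even and $k$ is odd, so $h-2\ge k-1$. On the hyperplane $C_0$-orthogonal to $x$, the form has rank $h-2$. Let the columns of $b$ be $x$, followed by a basis of a nondegenerate $(k-1)$-dimensional subspace of this hyperplane. Then $S(0)=0\oplus S_0$, with $S_0$ invertible of order $k-1$.

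Choose $a$ with $a^TC_0x=w$. Substituting $\beta=b-t\,aH_1b+O(t^2)$ into (3) gives
$$S'(0)_{11}=x^TC_1x+(aH_1x)^TC_0x-x^TC_0aH_1x-x^TC_0a\Gamma a^TC_0x=\Psi(x,w).$$
So $\det S$ has order exactly one. Proposition 6 and (F1) finish the proof. ∎

## 4. The determinant of a congruence perturbation

Let $\mathbb K$ be an algebraically closed field of characteristic zero.

**Lemma 8.** Let $A\in GL_n(\mathbb K)$ and $B\in\mathbb K^{\ell\times\ell}$. For $X\in\mathbb K^{\ell\times n}$ put
$$C(X)=A+X^TBX,\qquad f=\det C,\qquad \rho=\operatorname{rank}(A+A^T)+\operatorname{rank}(B+B^T).$$

**(a)** The set where $\operatorname{corank}C\ge4$ has codimension at least 2. If $\rho\ge1$, so does the set where $\operatorname{corank}C\ge2$.

**(b)** If $\rho\ge2$, then $f$ is squarefree.

**(c)** If $\rho\le1$, then $f$ is the square of a squarefree polynomial.

*Proof.* We begin with a dimension count. Suppose that $V\in\mathbb K^{n\times j}$ has rank $j$ and $C(X)V=0$. Put $U=XV$. Then $X^TBU=-AV$, so $BU$ has rank $j$.

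For fixed $(V,U)$, the set of such $X$ is either empty or an affine space with direction space
$$\{Y:YV=0,\ (BU)^TY=0\}.$$
This space has dimension $(\ell-j)(n-j)$. If the pairs $(V,U)$ are confined to a set of codimension γ, the triples $(V,U,X)$ therefore form a set of dimension at most
$$(n+\ell)j-\gamma+(\ell-j)(n-j)=\ell n+j^2-\gamma.$$
In each application below, $GL_j$ acts freely on the triples and fixes $X$. So the corresponding $X$ form a set of codimension at least γ.

**(a)** The columns $z_1,\dots,z_j$ of $\binom VU$ satisfy $z_a^T(A\oplus B)z_b=0$ for all $a,b$. For $j=4$, take $(a,b)=(1,2),(3,4)$. For $j=2$ and $\rho\ge1$, take $(a,b)=(1,1),(2,2)$. In both cases we have two nontrivial equations in disjoint variables, so $\gamma=2$ applies.

**(b)** A repeated factor would give a hypersurface on which both $f$ and $df$ vanish. By (a), we need only examine points of corank one. Let $u$ and $v$ span the left and right kernels at such a point. Then $df(Y)$ is a nonzero multiple of
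$$u^T\,dC(Y)\,v=(Yu)^TBXv+(B^TXu)^TYv. \tag{5}$$
We have $BXv\ne0$, since $X^TBXv=-Av$. If $u$ and $v$ are independent, we can take $Yv=0$ and prescribe $Yu$ freely. Hence (5) is a nonzero functional.

So if $df=0$, we may take $u=v$, and (5) gives $(B+B^T)Xv=0$. Adding the equations $Cv=0$ and $C^Tv=0$ then gives $(A+A^T)v=0$. Thus $(v,Xv)$ lies in a fixed subspace of codimension $\rho\ge2$. The count with $j=1$ rules out a hypersurface.

**(c)** If $\rho=0$, then $n$ is even and $f=(\operatorname{Pf}C)^2$. At a point of corank two with kernel basis $u,v$, the differential of $\operatorname{Pf}C$ is a nonzero multiple of (5), and so is nonzero. Together with (a), this shows that $\operatorname{Pf}C$ is squarefree.

If $\rho=1$, write $C=K+ww^T$ with $K$ skew-symmetric. Then
$$f=\det K+w^T(\operatorname{adj}K)w.$$
For even $n$ the adjugate is skew-symmetric, so $f=\det K$. In particular, the skew part of $A$ is invertible, and the case $\rho=0$ applies.

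For odd $n$, the invertible matrix $A$ is not skew-symmetric. So $B$ is skew-symmetric and $w$ is constant. After a congruence, $w=e_1$. Then $f$ is the determinant of $K$ with its first row and column deleted. This is again the case $\rho=0$, now in size $n-1$. ∎

## 5. Proof of Theorem 2

Regularity is generic because it holds at $X=0$.

**(a)** A generic $Z\in\mathbb C^{2n\times n}$ has the form $\binom IX Z_1$ with $Z_1$ invertible, and
$$Z^T(P\oplus E)Z=Z_1^T(P+X^TEX)Z_1.$$
The same holds with independent left and right factors. Apply Proposition 6, (F1) and (F4).

**(b)** For the symmetric type, $B_m$ is symmetric and nonzero. For the skew-symmetric type, $n$ and all the ranks of the $B_j$ are even, so $k$ is even. Neither type can be obstructed. The assertion about special points follows from (1).

Now let $P$ be an alternating pencil and let μ be obstructed. Since $m$ is at most the largest index of $P$, there is a nonzero $x\in R_m(P)$.

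Suppose that μ is not special. If $m\ge1$, then $L_m(P)=R_m(P)$ gives $P(\mu)x=P(-\mu)x=0$. Hence $Px\equiv0$, contradicting regularity. If $m=0$, then $n=k$ is odd and $P(\mu)$ is skew-symmetric. The symmetric part of $P$ is $P_0$ or $\lambda P_1$, so it vanishes identically. This again contradicts regularity.

So μ is special. We work with local forms and verify a condition of Lemma 7.

- If $m=0$, then $n$ is odd and $P(0)$ is skew-symmetric. Regularity forces $P'(0)\ne0$, which gives condition 1.
- If $m=1$ and $0$ were not an index of $D$, then $n=k$ would be odd and $P$ would be $t$ times a skew-symmetric matrix. So condition 2 holds.
- If $m\ge2$, then $P(0)x=0$, and regularity gives $P'(0)x\ne0$. So $x$ has no lift $x+O(t^2)$, and condition 3 holds.

**(c)** Let $\mathbb K$ be the algebraic closure of $\mathbb C(\lambda)$. Regard $f=\det Q$ as a polynomial over $\mathbb K$ in the matrix variables.

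In the Hermitian case put $s=\operatorname{rank}E$. Then $f=\det(P+Y^TEX)$ has degree at most $2s$. Choose $Y_0,X_0$ over $\mathbb K$ with
$$P^{-1}Y_0^TEX_0=\operatorname{diag}(1,2,\dots,s,0,\dots,0).$$
On the line $\tau(Y_0,X_0)$, the polynomial $f$ equals $\det P\prod_{j=1}^s(1+j\tau^2)$. This restriction is squarefree of full degree, so $f$ is squarefree.

If $\star=T$ and $\operatorname{rank}E\le1$, then $f/\det P$ is 1 plus a homogeneous quadratic polynomial, and is therefore squarefree. For $\star=T$ in general, apply Lemma 8.

Now factor $f$ in $\mathbb C[\lambda,X]$, including $Y$ among the variables in the Hermitian case. Let $h$ be the product of the distinct irreducible factors that involve the matrix variables. By Gauss's lemma and characteristic zero, $h$ remains squarefree over $\mathbb K$. Hence $f=c(\lambda)h$ in the squarefree cases, and $f=c(\lambda)h^2$ when $\rho\le1$.

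Setting $X=0$ shows that the roots of $c$ are eigenvalues of $P$. Also $h$ is squarefree in $\mathbb C(X)[\lambda]$, so its roots are simple for generic $X$. Any fixed point that is not an eigenvalue of $P$, including ∞, is generically not an eigenvalue of $Q$. This proves the claimed algebraic multiplicities.

If $\rho=0$, all coranks are even, so the partial multiplicities are $(1,1)$. If $\rho=1$, Lemma 8(a) applies over ℂ at all but finitely many λ. Over these λ, the pairs $(\lambda,X)$ with corank at least two form a set of dimension at most $n^2-1$. A generic $X$ avoids its projection. Every new eigenvalue then has geometric multiplicity one. ∎

## 6. Proof of Theorem 1

Call $E\in\mathcal S_r$ *plain at μ* if it has $r$ finite indices there and they are

- $0,\dots,0,1$, when μ is special, $\varepsilon_\mu=-1$ and $r$ is odd;
- all zero, in every other case.

Let $\mathcal G$ be the set of $E\in\mathcal S_r$ that are plain at all eigenvalues of $P$, and for which $P+E$ is regular and satisfies (b) and the applicable one of (a), (a′).

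### Step 1: Zariski density implies openness

At each eigenvalue of $P$, the sums of the first $j$ indices of $E$ and of $P+E$ are constant on $\mathcal G$. If $\mathcal G$ is Zariski dense, these constants are lower bounds throughout $\mathcal S_r$, by (F1). Equality is then a Zariski-open condition.

In particular, the homogenization of $\det(P+E)$ to degree $nd$ is always divisible by a fixed binary form, which records the prescribed multiplicities at the old eigenvalues. The coefficients of the quotient are polynomials in $E$. Given the equalities above, (b) says that the quotient has no repeated root. This is also an open condition. In the skew-symmetric case, use the Pfaffian in place of the determinant.

It remains to prove density.

### Step 2: a sufficient condition

Outside the case (a′), call $E$ *good* if it satisfies three conditions.

- **(G1)** It is plain at every eigenvalue of $P$.
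- **(G2)** Every obstructed eigenvalue is special, and the generic value of $q_n$ there is $c_n+1$.
- **(G3)** For the alternating type, $r=1$ or $\rho\ge2$.

Let $E$ be good. We check that Theorem 2 gives the lists in Theorem 1(a).

If $g>r$, the positive entries among $c_1,\dots,c_n$ are those of ν, together with the index 1 of $E$ if it has one. Thus $m=n_{r+1}$. The extra 1 occurs only when $\varepsilon_\mu=-1$, and obstruction then requires even $m$. So it does not affect the parity test, and we obtain the stated lists.

If $g\le r$, then $m=0$ and $k=n$, which again gives the stated lists. The only exception is when $g=r$ and $E$ has the index 1. Then $m=1$ is unobstructed and the list is $(1)$. In this case $n$ is odd, because $r$ is odd and $n-g$ is the rank of a skew-symmetric matrix.

Theorem 2(c) gives (b); note that $\rho=n+r$ for the symmetric type. Hence $X^\star EX\in\mathcal G$ for generic invertible $X$. Letting $X\to I$, we see that **every good $E$ lies in the Euclidean closure of $\mathcal G$.**

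Elements of rank exactly $r$ are Euclidean dense in $\mathcal S_r$. To raise the rank, add a small multiple of $xx^\star$, of $\lambda xx^T$ (T-odd type) or of $xy^T-yx^T$ (skew-symmetric type), with generic constant $x,y$.

Suppose that the type is not alternating and that $E$ has rank $r$. Replace $E$ by
$$(\gamma\lambda+\delta)^dE\Big(\frac{\alpha\lambda+\beta}{\gamma\lambda+\delta}\Big),$$
using a generic real Möbius transformation near the identity. This preserves the type and moves the finitely many eigenvalues of $E$ off those of $P$. The result is good, which proves the theorem for these types.

### Step 3: parametrizing alternating polynomials

From now on the type is alternating. Write $A^\sharp(\lambda)=A(-\lambda)^T$. For integers $0\le\kappa_1\le\dots\le\kappa_r$, let $\mathcal F_\kappa\subseteq\mathcal S_r$ consist of the products
$$E=W^\sharp MW.$$
Here $W\in\mathbb F[\lambda]^{r\times n}$ has $i$-th row of degree at most $\kappa_i$. The matrix $M\in\mathbb F[\lambda]^{r\times r}$ satisfies $M^\sharp=\varepsilon M$ and $\deg M_{ij}\le d-\kappa_i-\kappa_j$. A negative bound means that the entry is zero.

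The parameters $(W,M)$ form a vector space. Call κ *admissible* if some allowed $M$ has $\det M\not\equiv0$.

**Lemma 9.** Every $E\in\mathcal S_r$ of rank $r$ lies in $\mathcal F_\kappa$ for an admissible κ.

*Proof.* Let $W$ be a minimal basis of the row space of $E$ over $\mathbb F(\lambda)$, with row degrees $\kappa_i$. By Forney [9], $W$ has a polynomial right inverse $W^+$, and
$$\deg(yW)=\max_j(\deg y_j+\kappa_j)$$
for every polynomial row $y$. We have $E=EW^+W$. Applying ♯ to this identity and combining the two gives $E=W^\sharp MW$, with $M=(W^+)^\sharp EW^+$. The degree formula, applied to $W(\lambda)$ and then to $W(-\lambda)$, gives the bounds on $M$. ∎

**Lemma 10.** Let κ be admissible. At any given point, $W^\sharp MW$ is plain for generic $(W,M)$.

*Proof.* We first construct an allowed $M$ whose determinant is $\pm\lambda$ if $\varepsilon=-1$ and $r$ is odd, and $\pm1$ otherwise.

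Admissibility gives $\kappa_i+\kappa_{r+1-i}\le d$ for all $i$. Otherwise every allowed $M$ would contain a zero block of size $(r+1-i)\times i$ and would be singular. So if $\varepsilon=1$ or $r$ is even, an antidiagonal matrix with entries $\pm1$ works.

Let $\varepsilon=-1$ and $r$ be odd. Put $c=\#\{i:2\kappa_i>d\}$. Then $2\kappa_i<d$ for $i\le c$, so $2c<r$.

We claim that $2\kappa_{c+1}<d$. Otherwise $2\kappa_i=d$ for $c<i\le r-c$. Every allowed $M$ is then block antitriangular, with block sizes $c,r-2c,c$. Its middle block is constant, skew-symmetric and of odd order. This contradicts admissibility.

Now put $1$ at $(i,r+1-i)$ and $-1$ at $(r+1-i,i)$ for $i\le c$. Put λ at $(c+1,c+1)$. Pair the remaining indices by blocks $\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. This gives the required $M$.

A generic $W$ has full row rank at any given finite points $\pm\mu$. The finite indices of $E$ at μ are then those of $M$. Also $\det M(0)=0$ always holds when $\varepsilon=-1$ and $r$ is odd. So the example above proves the lemma at finite points.

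At ∞ we have $t^dE(1/t)=\hat W^\sharp\hat M\hat W$, where
$$\hat W=\operatorname{diag}(t^{\kappa_i})\,W(1/t),\qquad \hat M_{ij}=(-1)^{\kappa_i}t^{d-\kappa_i-\kappa_j}M_{ij}(1/t). \tag{6}$$
This is a linear isomorphism onto the parameter space with the same κ and the sign $\varepsilon_\infty$. It reduces the point ∞ to the point 0. ∎

### Step 4: generic members are good

**Suppose that κ is admissible and $\kappa\ne0$.** Lemma 10 gives (G1). The example $W=[I_r\ \,0]+\lambda e_re_n^T$ shows that, for a given $\mu\ne0,\infty$, a generic $W$ satisfies
$$\operatorname{rank}\binom{W(\mu)}{W(-\mu)}>r,\qquad \operatorname{rank}\binom{W(0)}{W'(0)}>r. \tag{7}$$

For generic parameters, the first inequality says that $\ker E(\mu)\ne\ker E(\mu)^T$. These kernels are $R_j(E)$ and $L_j(E)$ for all $j\ge1$. It also follows that $E(\mu)$ is not skew-symmetric. So a non-special eigenvalue is unobstructed, whatever the value of $m$.

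The same inequality, used at $\mu=1$, gives (G3). Indeed, suppose that $E(1)=K+ww^T$ with $K$ skew-symmetric. Then $E(1)x=0$ implies $(w^Tx)^2=0$, hence $Kx=0$, hence $E(1)^Tx=0$. The two kernels would coincide. Therefore $\operatorname{rank}(E+E^T)\ge2$.

It remains to verify a condition of Lemma 7 at an obstructed special point. By (6), we may take this point to be 0. By (7), there is an $x$ with $W(0)x=0$ and $W'(0)x\ne0$.

Suppose that $m=0$, so that the local sign is $-1$. If $r$ is odd, then $E$ has an index 1, so $E'(0)\ne0$. If $r$ is even, then $M(0)$ is invertible and
$$E'(0)x=W(0)^TM(0)W'(0)x\ne0.$$
In both cases condition 1 holds.

Suppose that $m\ge1$. All indices of $M$ are at most $m-1$: they are at most 1, and they are zero when $m=1$, since the local sign is then $+1$. If one of them equals $m-1$, condition 2 holds.

Otherwise they are all at most $m-2$. Since $W(0)$ has full row rank, $x$ lifts to the kernel of $W(t)$, so $x\in R_m(E)$. Any lift $x(t)$ satisfies $MWx(t)\equiv0\bmod t^m$, and therefore $Wx(t)\equiv0\bmod t^2$. This is impossible for $x(t)=x+O(t^2)$. So condition 3 holds, and (G2) is proved.

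**Suppose that $\kappa=0$ and $d=1$.** Lemma 10 gives (G1), and Theorem 2(b) gives (G2). The example $M=I$ or $M=\lambda I$ shows that generically $\operatorname{rank}(E+E^T)=r$. This gives (G3).

In both cases, all of $\mathcal F_\kappa$ lies in the Euclidean closure of $\mathcal G$. In particular, the theorem is proved for $d=1$.

### Step 5: the family κ = 0 for d ≥ 2

Exclude the case (a′), and put $\kappa^1=(0,\dots,0,1)$. We show that $\kappa^1$ is admissible and that $\mathcal F_0$ lies in the Zariski closure of $\mathcal F_{\kappa^1}$.

For $\kappa=0$, there is an allowed $M$ whose determinant has a simple root at 1:

- if $\varepsilon=1$, take $(\lambda^2-1)\oplus I_{r-1}$;
- if $\varepsilon=-1$ and $d\ge3$, take $\lambda(\lambda^2-1)\oplus\lambda I_{r-1}$;
- if $\varepsilon=-1$ and $r\ge2$, take $\begin{pmatrix}0&\lambda-1\\\lambda+1&0\end{pmatrix}\oplus\lambda I_{r-2}$.

Every nearby allowed $M$ is regular and has an eigenvalue $a\in\mathbb F\setminus\{0\}$. After a constant congruence over $\mathbb F$, we have $M(a)e_r=0$, and hence $e_r^TM(-a)=0$. Since $a\ne-a$, we can factor
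$$M=\Lambda^\sharp M_1\Lambda,\qquad \Lambda=\operatorname{diag}(1,\dots,1,\lambda-a),$$
where $M_1$ is regular and allowed for $\kappa^1$.

Thus $\kappa^1$ is admissible, and a nonempty Euclidean-open set of parameters of $\mathcal F_0$ maps into $\mathcal F_{\kappa^1}$. Any polynomial that vanishes on $\mathcal F_{\kappa^1}$ therefore vanishes on $\mathcal F_0$.

Together with Lemma 9 and Step 4, this shows that $\mathcal G$ is Zariski dense. Over ℂ, a Zariski-open, Zariski-dense subset of an algebraic set is also Euclidean dense.

### Step 6: the case (a′)

For $\varepsilon=-1$, $d=2$ and $r=1$, only $\kappa=0$ is admissible. Hence $\mathcal S_1=\{c\lambda xx^T\}$, and its nonzero elements are plain everywhere. For fixed $c\ne0$ and generic $x$, Theorem 2 gives the first $n-1$ indices and the simplicity of the new eigenvalues. Moreover,
$$\frac{\det(P+c\lambda xx^T)}{\det P}=1+\frac c2\,x^T\lambda(P^{-1}+P^{-T})x.$$
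Let $s\ge0$ be the pole order in (a′). A nonzero symmetric matrix defines a nonzero quadratic form, so the right side has order exactly $-s$ at μ for generic $x$. This also holds at ∞, since passing to local forms does not change the ratio. Thus $\mathcal G$ is dense in this case as well. ∎

## 7. Proof of Theorem 3

Let $D$ be the local form of $P\oplus E$. Then $L_m=\overline{R_m}$. In (2), take the left basis to be the conjugate of the right basis. Then $\tilde H=\bar H$, so (2) is a congruence. Write the local form of $Q$ as $Z^*DZ$ in these coordinates, and put $Z_1=[I\ \,H]Z$. Then
$$Q\equiv Z_1^*AZ_1\pmod{t^m}.$$

By the hypothesis and (F2), the first $p$ indices of $Z_1^*AZ_1$ are $c_1,\dots,c_p$. Each $p\times p$ minor of this matrix is the product of a minor of $Z_1^*$, of $\det A$, and of a minor of $Z_1$. By (F1), $Z_1(0)$ must have rank $p$. So $Z$ is transversal.

The computation (3) with $Y=\bar Z$ now shows that $Q$ is congruent over $\mathcal O$ to $\hat A\oplus t^mS$, where
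$$\hat A\equiv A\pmod{t^m},\qquad S(0)=b^*C(0)b.$$
At levels below $m$, both $Q$ and $D$ have the signs of $A$. This proves (a).

At level $m$, the signs of $D$ and $Q$ are those of $C(0)$ and $b^*C(0)b$, respectively. Restricting a Hermitian form cannot increase its number of positive squares or of negative squares. This proves (b).

For (c), diagonalize $C(0)$. Choose $b$ to select $k$ nonzero diagonal entries with the desired signs, and take $a=0$. Transversality and the inertia of the nonsingular restriction persist under small changes of $Z$. We may therefore arrange that, in the original coordinates, the upper $n\times n$ block of $Z$ is invertible. The column space of $Z$ is then that of $\binom IX$ for some $X$, and all nearby $X$ give the same signs. For real symmetric data, every choice can be made real. ∎

## 8. Examples

Let $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$.

**Example 1: the exception (a′) is necessary.** Let
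$$N=\begin{pmatrix}\lambda^2&1\\0&\lambda^2\end{pmatrix},\qquad P=\begin{pmatrix}0&N\\-N^T&0\end{pmatrix}.$$
This T-odd quadratic has partial multiplicities $(4,4)$ at 0, and $P^{-1}+P^{-T}=0$. A generic T-odd quadratic perturbation of rank one gives $(7,1)$. The rule for pencils would predict $(5,1)$.

The exception also affects non-special points. For $P=(\lambda^2-1)J$, the list $(1,1)$ at $\mu=1$ becomes $(2)$ rather than $(1)$.

**Example 2: Euclidean density can fail over ℝ.** Take the T-even cubic $P=\lambda^3J$ and $r=1$. By Theorem 1, the list $(3,3)$ at 0 becomes $(4)$ on $\mathcal G$.

By Lemma 9, a real T-even cubic of rank one has one of two forms: $h(\lambda)ww^T$ with $w$ constant, or $c\,w(-\lambda)w(\lambda)^T$ with $\deg w\le1$. In the second form the $(1,1)$ entry is $c(\alpha^2-\beta^2\lambda^2)$ with $c,\alpha,\beta$ real. This cannot be close to $1+\lambda^2$.

So every $E\in\mathcal S_1$ near $(1+\lambda^2)e_1e_1^T$ has the first form. For all these $E$, we have $\det(P+E)=\lambda^6$ and $E(0)\ne0$. The list is therefore $(6)$ on a nonempty Euclidean-open subset of $\mathcal S_1$.

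**Example 3: the case ρ = 1 occurs.** Take the T-odd polynomials $P=J$ and $E=\lambda^2J+\lambda e_1e_1^T$, with $d=2$. Putting $x=X^Te_1$, we get
$$Q=(1+\lambda^2\det X)J+\lambda xx^T,\qquad \det Q=(1+\lambda^2\det X)^2.$$
For every invertible $X$, both new eigenvalues have a single Jordan block of size two.
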